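\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\wh}{\widehat}

\begin{document}

\title{On Roth's theorem and smooth measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof that a subset of $\{1,\dots,N\}$ free of three-term arithmetic progressions has size $O(N(\log\log N)^2/\log N)$.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to prove a logarithmic bound in Roth's theorem using nothing deeper than Parseval's identity, Jensen's inequality and the pigeonhole principle.
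\begin{theorem}\label{thm.roth}
Let $N \geq 3$, and let $A$ be a subset of $\{1,\dots,N\}$ in which every solution of $x+z=2y$ has $x=y=z$. Then
\begin{equation*}
|A| = O\left(\frac{N(\log\log N)^2}{\log N}\right).
\end{equation*}
\end{theorem}
This contains the bound $|A|=O(N/\log^{3/4-o(1)}N)$ of Sanders \cite{San12}. The counting form of his result, for groups of odd order, is contained in Theorem \ref{thm.count} below.

Roth \cite{Rot53} showed that $|A|=o(N)$, and Heath-Brown \cite{Hea87} and Szemer\'edi \cite{Sze90} saved a small power of $\log N$. Up to $o(1)$, the power was raised to $1/2$ and $2/3$ by Bourgain \cite{Bou99,Bou08}, and to $3/4$ and $1$ by Sanders \cite{San12,San11}. Other proofs with power $1$ were found by Bloom \cite{Blo16}, Bloom and Sisask \cite{BS19} and Schoen \cite{Sch21}; the last has $3+o(1)$ where Theorem \ref{thm.roth} has $2$. Bloom and Sisask \cite{BS20} then went beyond the power $1$, and Kelley and Meka \cite{KM23} saved a factor of $\exp(\log^{\Omega(1)}N)$ (see also \cite{BS23,Rag26}), which is the right shape by Behrend's construction \cite{Beh46}. Our contribution is therefore the proof and not the bound.

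The simplest earlier route to the theorem of \cite{San12} that we know of is \cite{BS19}. It rests on the almost-periodicity method of Croot and Sisask \cite{CS10} with refined moment estimates, a local version of Chang's lemma \cite{Cha02}, and the theory of regular Bohr sets. We need none of these. We use Roth's original increment, one character at a time, and the new point is that it can be applied to the midpoint of the progression alone, about $1/\alpha$ times in succession for a set of density $\alpha$, without any change of scale.

Several devices are borrowed. Placing the endpoints and the midpoint at two scales about a common centre is due to Bourgain \cite{Bou99}. Exponentially smoothed Bohr sets, and the use of their square roots, are taken from Green \cite[\S4]{Gre05}, who built on an idea of Tao; the lemmas of \S\ref{sec.smooth} are variants of estimates found there. The positivity trick that ends the proof of Lemma \ref{lem.ends} is from \cite{BS19}. Riesz products were used to obtain density increments in \cite{Bou08,San12}. Our use of them, which needs no dissociativity, is a multiplicative weights update, and is closer to Lee's approximation of measures by generalised Riesz products \cite{Lee17}. (Lee's method was recently combined with almost-periodicity in \cite{HKL26}.)

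Notation is fixed in \S\ref{sec.not} and the idea is explained in \S\ref{sec.sketch}. The proof occupies \S\S\ref{sec.smooth}--\ref{sec.main}, and quotes no result from the papers above.

\section{Notation: the Fourier transform and smooth measures}\label{sec.not}

Throughout, $G$ is a finite abelian group of odd order, so that doubling is an automorphism. A \emph{measure} is a probability measure on $G$, identified with its mass function, and inequalities between measures are pointwise. The uniform measure is $\mu_G$. If $\nu(A)>0$ then $\nu_A:=1_A\nu/\nu(A)$ is $\nu$ conditioned on $A$. We count progressions with
\begin{equation*}
T(A):=\frac{1}{|G|^2}\sum_{y,u \in G}1_A(y-u)1_A(y)1_A(y+u).
\end{equation*}

Any function $f$ on $G$ has an expansion $f=\sum_\gamma \wh{f}(\gamma)\gamma$ in the characters of $G$, and we write $\|\wh{f}\|_1:=\sum_\gamma|\wh{f}(\gamma)|$. Given a set $A$ and a measure $\mu$, put $g:=1_A\sqrt{\mu}$ and
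\begin{equation*}
F_{A,\mu}(y):=\sum_{u \in G}g(y+u)g(y-u)=|G|\sum_\gamma \wh{g}(\gamma)^2\gamma(y)^2.
\end{equation*}
This is a weighted count of the pairs in $A$ with midpoint $y$. By Parseval's identity,
\begin{equation}\label{eqn.parseval}
\|\wh{F_{A,\mu}}\|_1 \leq |G|\sum_\gamma|\wh{g}(\gamma)|^2=\sum_{x \in G} g(x)^2=\mu(A).
\end{equation}

For a measure $\mu$ of full support, a list $\Gamma$ of characters (repeats allowed) and $t \in G$, define
\begin{equation*}
\|t\|_\mu:=\max_{x \in G}|\log\mu(x+t)-\log \mu(x)| \quad\text{and}\quad \|t\|_\Gamma:=\sum_{\gamma \in \Gamma}|1-\gamma(t)|.
\end{equation*}
Both are even functions of $t$ which vanish at $0$ and satisfy the triangle inequality. The letters $d$ and $K$ always denote positive integers. We call $\mu$ \emph{$(\Gamma,K)$-smooth} if it has full support and
\begin{equation*}
\|t\|_\mu \leq K\|t\|_\Gamma \quad\text{for all } t \in G.
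\end{equation*}
The basic example is the measure $\beta_{\Gamma,K}$ proportional to $\exp(-K\|x\|_\Gamma)$. It is also \emph{symmetric}, meaning invariant under $x \mapsto -x$.

Let $\cS(d,K)$ be the class of measures that are $(\Gamma,K)$-smooth for some list $\Gamma$ of length at most $d$. It contains $\mu_G$ and grows with $d$ and $K$. It is closed under translation, and also under taking images by the maps $s \mapsto x+2s$, as one sees on replacing each $\gamma \in \Gamma$ by the character $t \mapsto \gamma(t/2)$.

\section{Outlining the argument}\label{sec.sketch}

This section is motivation only, and in it we ignore logarithmic factors. Let $A$ have density $\alpha$ and very few progressions.

\subsection{The cost of narrowing} Roth's argument finds one character and uses it to multiply the density by $1+\Omega(\alpha)$, so it stops after about $\alpha^{-1}$ steps. In $(\Z/3\Z)^n$ each step shrinks the ambient group by a constant factor, for a total loss of $\exp(\alpha^{-1})$; this is Meshulam's theorem \cite{Mes95}. In Bourgain's version \cite{Bou99} for general groups each step also narrows a Bohr set in all of its roughly $\alpha^{-1}$ directions, and the loss becomes $\exp(\alpha^{-2})$. The papers \cite{Bou08,San12} do better by finding larger increments, so as to need fewer steps. We keep the small increments and omit almost all of the narrowing.

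\subsection{Moving only the midpoint} Weight the endpoints by a smooth measure $\mu$ and the midpoint by a narrower one $\nu$, each giving $A$ mass about $\alpha$, and put $F:=F_{A,\mu}$. Since $A$ has few progressions, $\int F\,d\nu_A$ is negligible. On the other hand $\int F\,d\nu=\Omega(\alpha^2)$, unless $A$ has mass $1.1\alpha$ for some still narrower measure. By \eqref{eqn.parseval}, some character $\gamma$ then has averages over $\nu$ and $\nu_A$ that differ by $\Omega(\alpha)$. Reweighting $\nu$ by $2+\operatorname{Re}(\omega\gamma)$, for a suitable phase $\omega$, multiplies the mass of $A$ by $1+\Omega(\alpha)$.

Now repeat with the new $\nu$ and the \emph{same} $\mu$ and $F$. The narrowest measure was only a test, and is discarded unless it gives mass $1.1\alpha$. After $k=O(\alpha^{-1})$ repetitions $\nu$ itself gives mass $1.1\alpha$. Either way we gain a constant factor in density for a bounded number of narrowings, and the total loss is $\exp(\alpha^{-1})$ as in Meshulam's theorem.

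\subsection{The need for smoothness} The reweighting may magnify parts of $\nu$ by a factor exponential in $k$. Had we begun with a regular Bohr set, the mass could collect on its boundary and approximate translation invariance would be lost. Smoothness is a pointwise condition and survives the reweighting, while the exponential tails of $\beta_{\Gamma,K}$ keep the mass from moving far.

\section{Basic properties of smooth measures}\label{sec.smooth}

We need three simple estimates.
\begin{lemma}[Translation]\label{lem.trans}
If $\mu$ has full support, $f:G \to [0,1]$ and $t \in G$, then
\begin{equation*}
\left|\int f(x+t)\,d\mu(x)-\int f\,d\mu\right| \leq \|t\|_\mu.
\end{equation*}
\end{lemma}
\begin{proof}
The first integral is $\sum_x f(x)\mu(x-t) \geq e^{-\|t\|_\mu}\int f\,d\mu \geq \int f\,d\mu-\|t\|_\mu$. For the other direction, replace $f$ by $1-f$.
\end{proof}

\begin{lemma}[Size]\label{lem.size}
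Every $\mu \in \cS(d,K)$ satisfies $\mu \leq (20dK)^d\mu_G$.
\end{lemma}
\begin{proof}
Let $\mu$ be $(\Gamma,K)$-smooth, where $\Gamma$ has length at most $d$, and cut the unit circle into $7dK$ equal arcs. By the pigeonhole principle there is a set $S \subset G$ of size at least $(7dK)^{-d}|G|$ on which each $\gamma \in \Gamma$ stays within one arc. Fix $s' \in S$. The arcs have length less than $1/(dK)$, so $K\|s-s'\|_\Gamma \leq 1$ for all $s \in S$. Hence, for any $x \in G$,
\begin{equation*}
1 \geq \sum_{s \in S}\mu(x+s-s') \geq e^{-1}|S|\mu(x).
\end{equation*}
This suffices because $7e<20$.
\end{proof}

\begin{lemma}[Concentration]\label{lem.conc}
If $\Gamma$ has length at most $d$, and $\sigma$ is a measure with $\sigma \leq R\beta_{\Gamma,K}$, then
\begin{equation*}
\int K\|t\|_\Gamma\,d\sigma(t) \leq \log R+d\log(20dK).
\end{equation*}
\end{lemma}
\begin{proof}
By Jensen's inequality the exponential of the left side is at most
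\begin{equation*}
\sum_{t \in G}e^{K\|t\|_\Gamma}\sigma(t) \leq R\sum_{t \in G}e^{K\|t\|_\Gamma}\beta_{\Gamma,K}(t)=R|G|\beta_{\Gamma,K}(0).
\end{equation*}
Now apply Lemma \ref{lem.size} to $\beta_{\Gamma,K}$.
\end{proof}

\section{Finding a density increment}\label{sec.inc}

The first lemma is Roth's increment, stated for smooth measures. What matters is that $K$ does not change.
\begin{lemma}[Reweighting the midpoint]\label{lem.tilt}
Let $\nu$ be $(\Gamma,K)$-smooth, let $A \subset G$ be non-empty, and let $\epsilon>0$. Suppose that some $F:G \to \R$ satisfies
\begin{equation*}
\int F\,d\nu-\int F\,d\nu_A>\epsilon\|\wh{F}\|_1.
\end{equation*}
Then there are a list $\Gamma'$, obtained by appending one character to $\Gamma$, and a $(\Gamma',K)$-smooth measure $\nu'$ such that $\nu' \leq 3\nu$ and $\nu'(A) \geq (1+\epsilon/3)\nu(A)$.
\end{lemma}
\begin{proof}
Expanding $F$ in characters, we find $\gamma$ with $|\int \gamma\,d\nu_A-\int\gamma\,d\nu|>\epsilon$. Append it to $\Gamma$ to get $\Gamma'$. For a suitable $\omega$ of modulus $1$, the function $p:=2+\operatorname{Re}(\omega\gamma)$ has $\int p\,d\nu_A>\int p\,d\nu+\epsilon$. Put $\nu':=p\nu/\int p\,d\nu$. Since $1 \leq p \leq 3$, we have $\nu' \leq 3\nu$ and
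\begin{equation*}
\frac{\nu'(A)}{\nu(A)}=\frac{\int p\,d\nu_A}{\int p\,d\nu} \geq 1+\frac{\epsilon}{3}.
\end{equation*}
Also $|\log p(x+t)-\log p(x)| \leq |p(x+t)-p(x)| \leq |1-\gamma(t)|$, and so
\begin{equation*}
\|t\|_{\nu'} \leq \|t\|_\nu+|1-\gamma(t)| \leq K\|t\|_{\Gamma'}. \qedhere
\end{equation*}
\end{proof}

The second lemma says that if $A$ is nowhere much denser than $\mu(A)$ at a fine scale, then $F_{A,\mu}$ has about its expected average.
\begin{lemma}[Counting endpoints]\label{lem.ends}
Let $\mu$, $\nu$ and $\lambda$ be measures of full support, with $\mu$ symmetric, such that
\begin{equation}\label{eqn.scales}
\int\|y\|_\mu\,d\nu(y) \leq \eta, \qquad \int\|s\|_\mu\,d\lambda(s) \leq \eta \qquad\text{and}\qquad \int\|s\|_\nu\,d\lambda(s) \leq \eta.
\end{equation}
Let $A \subset G$, and suppose that $h(x):=\int 1_A(x+2s)\,d\lambda(s)$ is at most $M$ for all $x \in G$. Then
\begin{equation*}
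\int F_{A,\mu}\,d\nu \geq 2M\mu(A)-M^2-(6M+5)\eta.
\end{equation*}
\end{lemma}
\begin{proof}
Let $y,u,s,t$ be independent, with laws $\nu,\mu,\lambda,\lambda$ respectively. As $\mu$ is symmetric, both $\mu(y+u)$ and $\mu(y-u)$ are at least $e^{-\|y\|_\mu}\mu(u)$. Their geometric mean is therefore at least $(1-\|y\|_\mu)\mu(u)$, which gives
\begin{equation*}
\int F_{A,\mu}\,d\nu \geq \PP(y+u \in A,\ y-u \in A)-\eta.
\end{equation*}
Condition on $s$ and $t$. Replace $y$ by $y+s+t$, and then $u$ by $u+s-t$. By Lemma \ref{lem.trans} the probability changes by at most $\|s+t\|_\nu+\|s-t\|_\mu$, which has mean at most $4\eta$. Hence
\begin{align*}
\int F_{A,\mu}\,d\nu &\geq \PP(y+u+2s \in A,\ y-u+2t \in A)-5\eta\\
&=\E\, h(y+u)h(y-u)-5\eta.
\end{align*}
By symmetry and Lemma \ref{lem.trans} again,
\begin{equation*}
\E\, h(y-u)=\E\, h(y+u)=\PP(u+y+2s \in A) \geq \mu(A)-3\eta.
\end{equation*}
Finally $(M-h(y+u))(M-h(y-u)) \geq 0$, and on expanding and taking expectations we get $\E\, h(y+u)h(y-u) \geq 2M(\mu(A)-3\eta)-M^2$.
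\end{proof}

\section{The main result}\label{sec.main}

We can now count progressions in any finite abelian group of odd order.
\begin{theorem}\label{thm.count}
If $A \subset G$ and $\alpha:=\mu_G(A)>0$, then
\begin{equation*}
T(A) \geq \exp(-O(\alpha^{-1}\log^2(2/\alpha))).
\end{equation*}
\end{theorem}
For Theorem \ref{thm.roth}, regard the set $A$, which we may take to be non-empty, as a subset of $\Z/(2N+1)\Z$ of density $\alpha$. This creates no new solutions of $x+z=2y$, so $T(A)=|A|/(2N+1)^2 \leq 1/N$ and hence $\log N=O(\alpha^{-1}\log^2(2/\alpha))$. Either $\alpha \leq 1/\log N$, or else $\log(2/\alpha)=O(\log\log N)$. In both cases $\alpha=O((\log\log N)^2/\log N)$.

Theorem \ref{thm.count} comes from the following dichotomy.
\begin{lemma}[Iteration lemma]\label{lem.it}
Let $A \subset G$ and $\mu_0 \in \cS(d,K)$ satisfy $\mu_0(A) \geq \alpha>0$. Let $Q$ be a positive integer, and put
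\begin{equation*}
k:=\lceil 2/\alpha\rceil \quad\text{and}\quad D:=(d+k)\log(20(d+k)KQ^3).
\end{equation*}
Then one or both of the following hold:
\begin{enumerate}
\item (Many progressions) $T(A) \geq \alpha^3e^{-2D}/25$;
\item (Density increment) some $\sigma \in \cS(d+k,KQ^3)$ has $\sigma(A) \geq 1.1\alpha$;
\end{enumerate}
provided $Q \geq 200D/\alpha^2$.
\end{lemma}
\begin{proof}
Suppose that both fail. Write $M:=1.1\alpha$, $\eta:=\alpha^2/100$ and $\cS:=\cS(d+k,KQ^3)$, and note that $\alpha \leq 1$. By the failure of (ii) and Lemma \ref{lem.size},
\begin{equation}\label{eqn.class}
\sigma(A)<M \quad\text{and}\quad \sigma \leq e^D\mu_G \quad\text{for all } \sigma \in \cS.
\end{equation}
Moreover $k\log 3 \leq D$, so for any list $\Lambda$ of length at most $d+k$ and any $i \in \{1,2,3\}$, Lemma \ref{lem.conc} gives
\begin{equation}\label{eqn.conc}
\int KQ^{i-1}\|t\|_\Lambda\,d\sigma(t) \leq \frac{2D}{Q} \leq \eta \quad\text{for all measures } \sigma \leq 3^k\beta_{\Lambda,KQ^i}.
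\end{equation}
Take a list $\Gamma$ of length at most $d$ for which $\mu_0$ is $(\Gamma,K)$-smooth, and put
\begin{equation*}
\mu:=\beta_{\Gamma,KQ} \quad\text{and}\quad \nu_0:=\beta_{\Gamma,KQ^2}.
\end{equation*}

\emph{Choosing a centre.} If $\sigma$ is $\mu$ or $\nu_0$, then $\int\|t\|_{\mu_0}\,d\sigma(t) \leq \eta$ by \eqref{eqn.conc}. So by Lemma \ref{lem.trans},
\begin{equation*}
\int\sigma(A-x)\,d\mu_0(x)=\iint 1_A(x+t)\,d\mu_0(x)\,d\sigma(t) \geq \alpha-\eta.
\end{equation*}
Thus some $x$ has $\mu(A-x)+\nu_0(A-x) \geq 2\alpha-2\eta$. We have no further use for $\mu_0$, and translating $A$ affects neither (i) nor (ii), so we may assume that $x=0$. Each of the two terms is less than $M$ by \eqref{eqn.class}, and therefore
\begin{equation}\label{eqn.centre}
\min\{\mu(A),\nu_0(A)\} \geq 2\alpha-2\eta-M \geq 0.88\alpha.
\end{equation}
The function $F:=F_{A,\mu}$ is fixed from now on. By \eqref{eqn.parseval} and \eqref{eqn.class} it has $\|\wh{F}\|_1<M$.

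\emph{Reweighting $k$ times.} For $0 \leq j \leq k$ we construct a list $\Gamma_j$, obtained by appending $j$ characters to $\Gamma$, and a $(\Gamma_j,KQ^2)$-smooth measure $\nu_j$ such that
\begin{equation*}
\nu_j \leq 3^j\nu_0 \quad\text{and}\quad \nu_j(A) \geq 0.88\alpha(1+\alpha/6)^j.
\end{equation*}
This will finish the proof, for then $\nu_k \in \cS$ and $\nu_k(A) \geq 0.88\alpha\cdot\frac{4}{3}>M$, contrary to \eqref{eqn.class}.

The case $j=0$ is \eqref{eqn.centre}. Given $\nu:=\nu_j$ with $j<k$, put $\lambda:=\beta_{\Gamma_j,KQ^3}$. We check the hypotheses of Lemma \ref{lem.ends}. Since $\|y\|_\mu \leq KQ\|y\|_\Gamma$, the first inequality of \eqref{eqn.scales} follows from \eqref{eqn.conc} with $(\sigma,\Lambda,i)=(\nu,\Gamma,2)$. Since $\|s\|_\mu$ and $\|s\|_\nu$ are both at most $KQ^2\|s\|_{\Gamma_j}$, the other two follow from \eqref{eqn.conc} with $(\sigma,\Lambda,i)=(\lambda,\Gamma_j,3)$. The image of $\lambda$ under $s \mapsto x+2s$ lies in $\cS$, so $h(x)<M$ for every $x$ by \eqref{eqn.class}. The lemma and \eqref{eqn.centre} now give
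\begin{equation*}
\int F\,d\nu \geq M(1.76\alpha-M)-12\eta=0.606\alpha^2.
\end{equation*}
On the other hand, $\mu$ and $\nu$ are at most $e^D/|G|$ everywhere by \eqref{eqn.class}, and (i) fails, so
\begin{equation*}
\int F\,d\nu_A \leq \frac{e^{2D}T(A)}{\nu(A)} \leq \frac{\alpha^3/25}{0.88\alpha}<0.05\alpha^2.
\end{equation*}
The difference between these integrals exceeds $0.55\alpha^2=\alpha M/2$, and hence exceeds $\frac{\alpha}{2}\|\wh{F}\|_1$. Lemma \ref{lem.tilt} with $\epsilon=\alpha/2$ supplies $\Gamma_{j+1}$ and $\nu_{j+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.count}]
Let $Q:=\lceil C\alpha^{-4}\rceil$, where $C \geq 2$ is an absolute constant to be chosen. Put
\begin{equation*}
\alpha_i:=(1.1)^i\alpha, \qquad d_0:=1 \qquad\text{and}\qquad d_{i+1}:=d_i+\lceil 2/\alpha_i\rceil.
\end{equation*}
Consider the integers $i \geq 0$ for which some measure in $\cS(d_i,Q^{3i})$ gives $A$ mass at least $\alpha_i$. The measure $\mu_G$ shows that $0$ is one of them, and all of them have $\alpha_i \leq 1$. Let $i$ be the largest. Then $i=O(\log(2/\alpha))$ and
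\begin{equation*}
d_{i+1} \leq 1+\sum_{j=0}^i 3/\alpha_j \leq 34/\alpha.
\end{equation*}
We apply Lemma \ref{lem.it} with $d_i$, $Q^{3i}$ and $\alpha_i$ in place of $d$, $K$ and $\alpha$. Here
\begin{equation*}
D=d_{i+1}\log(20d_{i+1}Q^{3i+3})=O(\alpha^{-1}\log^2(2/\alpha)\log C),
\end{equation*}
with an implied constant independent of $C$. Thus $200D/\alpha_i^2=O(\alpha^{-4}\log C)$, which is at most $Q$ once $C$ is large enough. The second conclusion of the lemma is excluded by the maximality of $i$, and so
\begin{equation*}
T(A) \geq \alpha^3e^{-2D}/25=\exp(-O(\alpha^{-1}\log^2(2/\alpha))). \qedhere
\end{equation*}
\end{proof}

\end{document}
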